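\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Hsa}{\mathcal{H}_{\textup{SA}}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\DLambda}{\textup{D}\mkern-1.5mu\Lambda}
\DeclareMathOperator{\supp}{supp}
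\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for extreme anisotropic inclusions]{A short proof of the monotonicity method for anisotropic and extreme inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garde, Johansson, and Zacharopoulos showed that two operator inequalities for a local Neumann-to-Dirichlet map characterize the outer shape of an anisotropic inclusion, also when it has perfectly insulating and perfectly conducting parts. We give a short and self-contained proof of their theorem under the same assumptions. The Riesz representation theorem and one application of unique continuation turn an inequality between boundary maps into a comparison of interior energies, which is then tested on a single compactly supported function. Localized potentials, limits of truncated coefficients, and estimates for differences of the boundary maps are not needed.
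\end{abstract}

\maketitle

{\narrower\noindent Keywords: Calder\'on problem, monotonicity method, extreme inclusions, unique continuation.

\smallskip\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 47A63.\par}

\section{Introduction}

Inclusion detection in the anisotropic Calder\'on problem asks where the matrix-valued coefficient in
\begin{equation*}
  -\nabla\cdot(A_D\nabla u)=0 \text{ in } \Omega
\end{equation*}
differs from a known background $A_0$. The datum is the Neumann-to-Dirichlet (ND) map $\Lambda(A_D)$ on a boundary piece $\Gamma$, and the unknown is $D=\supp(A_D-A_0)$. Let $\Lambda_C^\emptyset$ and $\Lambda_\emptyset^C$ be the ND maps obtained from $A_0$ by making a test-set $C$ perfectly insulating and perfectly conducting, respectively. The main theorem of Garde, Johansson, and Zacharopoulos \cite[theorem~12.2]{GJZ2025} states that
\begin{equation} \label{eq:intro}
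  D\subseteq C \quad\text{\emph{if and only if}}\quad \Lambda_C^\emptyset\geq\Lambda(A_D)\geq\Lambda_\emptyset^C .
\end{equation}
It holds in every dimension $d\geq2$ and allows $A_D$ to take the extreme values $0$ and $\infty$. The perturbation $A_D-A_0$ needs a sign only locally near the outer boundary of $D$.

Their proof approximates extreme coefficients by finite ones and derives three pairs of estimates for differences of ND maps. It then constructs localized potentials, transfers them between coefficients, and treats four cases by separate telescoping sums \cite[sections~6 and 13--16]{GJZ2025}. In this paper we prove the same theorem, restated as Theorem~\ref{thm:main}, without any of these steps.

\subsection{Outlining the proof}

Suppose that two coefficients $A_1$ and $A_2$ both equal $A_0$ in a connected set $G$ that reaches $\Gamma$. The key observation (Lemma~\ref{lemma:transfer}) is that
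\begin{equation*}
  \Lambda(A_1)\geq\Lambda(A_2) \quad\Rightarrow\quad
  \parbox{22em}{\emph{every $v$ can be changed outside $G$ into a function\\ whose $A_1$-energy is at most the $A_2$-energy of $v$.}}
\end{equation*}
Here $v$ does not have to solve an equation in $G$, so it may have compact support. Let $G$ surround a ball $B$ in which $A_1$ is larger than $A_2$, and let $v$ vanish outside $G\cup\overline{B}$ and minimize the energy in $B$. Then no change outside $G$ can lower the energy of $v$, and so $\Lambda(A_1)\not\geq\Lambda(A_2)$ (Proposition~\ref{prop:strict}). The coefficients in the rest of the domain play no role, which is why extreme values cause no extra work. This one proposition covers all cases of the difficult direction in \eqref{eq:intro}.

The complete proof is in Sections~\ref{sec:energy} and~\ref{sec:proof}, and it uses only textbook facts. Section~\ref{sec:finite} is a supplement. There we apply the same proposition to the finite and linearized tests of \cite[theorems~3.6 and~3.7]{GJZ2025}, and we show by an example that the regularity of the outer boundary of $D$ cannot simply be omitted for any of the three tests.

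\subsection{Previous results and related ideas}

The monotonicity method is due to Tamburrino and Rubinacci \cite{TR2002}. Its exactness for finite isotropic perturbations was shown by Harrach, Seo, and Ullrich \cite{HS2010,HU2013}, by means of Gebauer's localized potentials \cite{Gebauer2008}. For such coefficients, the conclusion of Proposition~\ref{prop:strict} is essentially contained in \cite{Gebauer2008,HU2013}. Candiani, Dard\'e, Garde, and Hyv\"onen \cite{CDGH2020} proved the isotropic version of \eqref{eq:intro}; see also \cite{GH2022}. The proof in \cite{GJZ2025} follows their strategy and is the only earlier proof of the anisotropic theorem known to us. A later non-self-adjoint variant \cite{GJZ2026} is obtained by reduction to that theorem.

Several of our ingredients have predecessors. Garde and Vogelius \cite{GV2024} obtained the easy direction for cracks directly from energy comparisons, much as in Lemma~\ref{lemma:mono}. The Hilbert space step in Lemma~\ref{lemma:transfer} is the argument behind Douglas' factorization lemma \cite{Douglas1966}. In the form of range inclusions, and combined with unique continuation, this type of duality also underlies localized potentials and the factorization method \cite{Bruhl2001,Kirsch2005}. Passing boundary data through a known region goes back at least to Kohn and Vogelius \cite{KV1985}. What differs here is that we apply the duality to the assumed operator inequality itself, keep the constant $1$, and add interior test functions to the potentials.

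\subsection{Notational conventions}

Functions are complex-valued, and $\inner{f,g}=\int_\Gamma f\overline{g}\,\di S$. Inequalities between Hermitian matrices or self-adjoint operators refer to their quadratic forms. Relations between coefficients hold almost everywhere, and supports are essential supports. A set has Lipschitz boundary if it is locally the region on one side of a Lipschitz graph. The complement of a set is taken in $\R^d$.

\section{The forward problem for extreme coefficients} \label{sec:forward}

Fix $d\geq2$, a bounded Lipschitz domain $\Omega\subset\R^d$ whose complement is connected, and a non-empty relatively open $\Gamma\subseteq\partial\Omega$. Write $L^2_\diamond(\Gamma)$ for the mean-free functions in $L^2(\Gamma)$, and $\Hsa(\Omega)$ for the Hermitian and uniformly positive definite elements of $L^\infty(\Omega)^{d\times d}$. By a \emph{coefficient} we mean
\begin{equation*}
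  A=\begin{dcases}
    A_\textup{F} & \text{in } \Omega\setminus(C_0\cup C_\infty)\\
    0I & \text{in } C_0\\
    \infty I & \text{in } C_\infty,
  \end{dcases}
\end{equation*}
with $A_\textup{F}\in\Hsa(\Omega)$. The \emph{insulating part} $C_0$ and the \emph{conducting part} $C_\infty$ are disjoint, possibly empty, compact subsets of $\Omega$. Each is the closure of an open set with Lipschitz boundary, and $\Omega\setminus C_0$ is connected. Coefficients are ordered pointwise, with $\infty I$ larger than every matrix.

By Poincar\'e's inequality in $\Omega\setminus C_0$, we obtain a Hilbert space by setting
\begin{equation*}
  \Hs(A)=\{\,v\in H^1(\Omega\setminus C_0)\mid \nabla v=0\text{ in }C_\infty\,\}/\C,
  \qquad
  \inner{w,v}_A=\int_{\Omega\setminus C_0}A_\textup{F}\nabla w\cdot\overline{\nabla v}\,\di x .
\end{equation*}
The potential generated by a current $f\in L^2_\diamond(\Gamma)$ is the unique $u_f^A\in\Hs(A)$ with
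\begin{equation} \label{eq:weak}
  \inner{u_f^A,v}_A=\inner{f,v}\quad\text{for all } v\in\Hs(A).
\end{equation}
The local ND map $\Lambda(A)$ sends $f$ to the mean-free trace of $u_f^A$ on $\Gamma$. It is self-adjoint on $L^2_\diamond(\Gamma)$, and
\begin{equation} \label{eq:power}
  \inner{f,\Lambda(A)f}=\norm{u_f^A}_A^2 .
\end{equation}
This is the model of \cite[section~11]{GJZ2025}, with additive constants factored out.

\section{Outer reconstruction with extreme test-operators} \label{sec:main}

Let $A_0\in\Hsa(\Omega)$ be the background, let $A_D$ be a coefficient with insulating part $D_0$ and conducting part $D_\infty$, and put
\begin{equation*}
  D=\supp(A_D-A_0),\qquad D_\textup{F}=D\setminus(D_0\cup D_\infty).
\end{equation*}

\begin{definition}
The \emph{outer shape} $D^\bullet$ is the complement of the unbounded component of $\R^d\setminus D$.
\end{definition}

\begin{definition} \label{def:ucp}
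$A_0$ satisfies the \emph{unique continuation principle} (UCP) if the following holds for every relatively open connected $G\subseteq\overline{\Omega}$. An $H^1$-solution of $\nabla\cdot(A_0\nabla u)=0$ in $G\cap\Omega$ is zero whenever its trace and conormal derivative vanish on a non-empty open part of $G\cap\partial\Omega$.
\end{definition}

The principle is thus applied on connected subsets of the domain, as it is in \cite[definition~3.2 and the proof of theorem~6.3]{GJZ2025}. The next hypotheses are those of \cite[assumption~12.1]{GJZ2025}.

\begin{assumption} \label{assump} \leavevmode
\begin{enumerate}[\rm(i)]
  \item $D\Subset\Omega$ is the closure of an open set, and $D^\bullet$ has Lipschitz boundary.
  \item Each open neighborhood $W$ of each $x\in\partial D^\bullet$ contains a connected, relatively open subset $V$ of $D^\bullet$ that meets $\partial D^\bullet$ and is of one of the following types:
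  \begin{enumerate}[\rm(a)]
    \item $V\subseteq D_\infty$.
    \item $V\subseteq D_\textup{F}$, $A_D\geq A_0$ in $V$, and $A_D\geq A_0+cI$ in an open ball $B\subset V$ for some $c>0$.
    \item $V\subseteq D_0$.
    \item $V\subseteq D_\textup{F}$, $A_D\leq A_0$ in $V$, and $A_D\leq A_0-cI$ in an open ball $B\subset V$ for some $c>0$.
  \end{enumerate}
  \item $A_0$ satisfies the UCP.
\end{enumerate}
\end{assumption}

Let $\widehat{\mathcal{A}}$ consist of the sets $C\Subset\Omega$ that are closures of open sets and have Lipschitz boundary and connected complement. For such $C$, let $A_C^\emptyset$ and $A_\emptyset^C$ equal $A_0$ outside $C$, and equal $0I$ and $\infty I$ in $C$, respectively. Their ND maps are the test-operators $\Lambda_C^\emptyset$ and $\Lambda_\emptyset^C$.

\begin{theorem}[{\cite[theorem~12.2]{GJZ2025}}] \label{thm:main}
Let $C\in\widehat{\mathcal{A}}$. If $D\subseteq C$, then
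\begin{equation} \label{eq:test}
  \Lambda_C^\emptyset\geq\Lambda(A_D)\geq\Lambda_\emptyset^C .
\end{equation}
Conversely, if Assumption~\ref{assump} and \eqref{eq:test} hold, then $D\subseteq C$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{remark}
Under Assumption~\ref{assump} it follows that $D^\bullet$ is the smallest $C\in\widehat{\mathcal{A}}$ satisfying \eqref{eq:test}. The proof also shows that the right inequality in \eqref{eq:test} suffices if only types (a) and (b) occur, and that the left one suffices if only types (c) and (d) occur.
\end{remark}

\section{Operator inequalities and interior energies} \label{sec:energy}

Given coefficients $A_1$ and $A_2$, we write $\Hs_j$, $\inner{\,\cdot\,,\,\cdot\,}_j$, $\norm{\,\cdot\,}_j$, and $u_f^j$ for the objects associated with $A_j$. The background energy in a set $S$ is denoted by
\begin{equation*}
  E_S(v)=\int_S A_0\nabla v\cdot\overline{\nabla v}\,\di x .
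\end{equation*}

\begin{lemma} \label{lemma:mono}
If $A_1\leq A_2$ in $\Omega$, then $\Lambda(A_1)\geq\Lambda(A_2)$.
\end{lemma}
\begin{proof}
The insulating part of $A_1$ contains that of $A_2$, and the conducting part of $A_2$ contains that of $A_1$. Hence each $v\in\Hs_2$ restricts to an element of $\Hs_1$, with $\norm{v}_1\leq\norm{v}_2$. By \eqref{eq:weak},
\begin{equation*}
  \norm{u_f^2}_2^2=\inner{f,u_f^2}=\inner{u_f^1,u_f^2}_1\leq\norm{u_f^1}_1\norm{u_f^2}_2 ,
\end{equation*}
and the claim follows from \eqref{eq:power}.
\end{proof}

The next lemma goes the other way, from ND maps to energies.

\begin{lemma} \label{lemma:transfer}
Let $A_0$ satisfy the UCP, and let $G\subseteq\overline{\Omega}$ be a relatively open connected set that meets~$\Gamma$. Suppose that $A_1=A_2=A_0$ in $G$ and that $\Lambda(A_1)\geq\Lambda(A_2)$. Then for every $v\in\Hs_2$ there is a $w\in\Hs_1$ such that, for a suitable choice of its additive constant,
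\begin{equation*}
  w=v\text{ in }G\qquad\text{and}\qquad\norm{w}_1\leq\norm{v}_2 .
\end{equation*}
\end{lemma}
\begin{proof}
Let $f\in L^2_\diamond(\Gamma)$, and let $\varphi\in C^\infty(\overline{\Omega})$ have support in $G$; the support may meet $\partial\Omega$. Then $\varphi$ belongs to both $\Hs_1$ and $\Hs_2$, and \eqref{eq:weak} and \eqref{eq:power} give
\begin{equation*}
  \norm{u_f^j+\varphi}_j^2=\inner{f,\Lambda(A_j)f}+2\re\inner{f,\varphi}+E_G(\varphi),\qquad j\in\{1,2\}.
\end{equation*}
Only the first term depends on $j$, so $\norm{u_f^2+\varphi}_2\leq\norm{u_f^1+\varphi}_1$. Therefore
\begin{equation*}
  u_f^1+\varphi\;\mapsto\;\inner{u_f^2+\varphi,v}_2
\end{equation*}
is a well-defined linear functional of norm at most $\norm{v}_2$ on a subspace of $\Hs_1$. The Riesz representation theorem, in the closure of that subspace, yields $w\in\Hs_1$ with $\norm{w}_1\leq\norm{v}_2$ and
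\begin{equation*}
  \inner{u_f^1+\varphi,w}_1=\inner{u_f^2+\varphi,v}_2\quad\text{for all such $f$ and $\varphi$.}
\end{equation*}

Taking $\varphi=0$ gives $\inner{f,w-v}=0$ for all $f\in L^2_\diamond(\Gamma)$. Thus $w-v$ is constant on $\Gamma$, and we choose the additive constant so that $w=v$ on $\Gamma$. Taking $f=0$ and conjugating gives
\begin{equation*}
  \int_G A_0\nabla(w-v)\cdot\overline{\nabla\varphi}\,\di x=0\quad\text{for all such }\varphi .
\end{equation*}
This says that $\nabla\cdot(A_0\nabla(w-v))=0$ in $G\cap\Omega$, with vanishing conormal derivative on $G\cap\partial\Omega$. Both Cauchy data of $w-v$ vanish on $G\cap\Gamma$, so $w=v$ in $G$ by the UCP.
\end{proof}

\begin{proposition} \label{prop:strict}
Let $A_0$ satisfy the UCP, let $U\subseteq\overline{\Omega}$ be a relatively open connected set that meets $\Gamma$, and let $B\Subset U\cap\Omega$ be an open ball. Suppose that, for some $\lambda>\mu>0$,
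\begin{equation*}
  A_1\geq A_0\geq A_2\text{ in }U\qquad\text{and}\qquad A_1\geq\lambda A_0,\quad A_2\leq\mu A_0\text{ in }B .
\end{equation*}
Then $\Lambda(A_1)\not\geq\Lambda(A_2)$.
\end{proposition}
\begin{proof}
Suppose that $\Lambda(A_1)\geq\Lambda(A_2)$. By Lemma~\ref{lemma:mono} this remains true if we decrease $A_1$ and increase $A_2$. We first replace $A_1$ by $A_0$ in its conducting part, and $A_2$ by $A_0$ in its insulating part. The remaining extreme parts do not meet $U$, so they are unaffected when we next set
\begin{equation*}
  A_1=A_2=A_0\text{ in }G=U\setminus\overline{B}\qquad\text{and}\qquad A_1=\lambda A_0,\quad A_2=\mu A_0\text{ in }B .
\end{equation*}
The new $A_1$ is a coefficient below the original one, and the new $A_2$ is a coefficient above the original one. Moreover, $G$ meets $\Gamma$, and it is connected because it contains a spherical shell around $B$ and $d\geq2$. Hence Lemma~\ref{lemma:transfer} applies to the new pair.

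Take a function in $C_\textup{c}^\infty(U\cap\Omega)$ that is not constant on $\partial B$, and replace it inside $B$ by the minimizer of $E_B$ with the same trace on $\partial B$. The resulting $v\in H^1(\Omega)$ has $E_B(v)>0$, and it belongs to $\Hs_2$ since it is supported in $U$. Let $w$ be given by Lemma~\ref{lemma:transfer}. As $w\in H^1(U\cap\Omega)$ equals $v$ in $G$, the two functions have the same trace on $\partial B$, so $E_B(w)\geq E_B(v)$. Therefore
\begin{equation*}
  E_G(v)+\lambda E_B(v)\leq E_G(w)+\lambda E_B(w)\leq\norm{w}_1^2\leq\norm{v}_2^2=E_G(v)+\mu E_B(v),
\end{equation*}
which contradicts $\lambda>\mu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

It remains to find the sets $U$ and $B$. Their existence is stated in \cite[section~16]{GJZ2025}, and we supply the details.

\begin{lemma} \label{lemma:reach}
Let Assumption~\ref{assump} hold, and let $C\subset\Omega$ be compact with connected complement. If $D\not\subseteq C$, then there are a relatively open connected $U\subseteq\overline{\Omega}\setminus C$ containing $\Gamma$, an open ball $B\Subset U\cap\Omega$, and $\delta\in(0,1)$, such that one of the following holds:
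\begin{itemize}
  \item[$(+)$] $A_D\geq A_0$ in $U$ and $A_D\geq(1+\delta)A_0$ in $B$.
  \item[$(-)$] $A_D\leq A_0$ in $U$ and $A_D\leq(1-\delta)A_0$ in $B$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ be the unbounded component of $\R^d\setminus(C\cup D^\bullet)$; it contains the connected set $\R^d\setminus\Omega$. Since $D\not\subseteq C$, the open set $X$ is a proper subset of the connected set $\R^d\setminus C$. Hence there is a point $x\in\partial X\setminus C$, and necessarily $x\in\partial D^\bullet$. By Lipschitz regularity, $x$ has an open neighborhood $W\subseteq\Omega\setminus C$ for which $W\setminus D^\bullet$ is connected. The latter set meets $X$ and avoids $C\cup D^\bullet$, so it lies in $X$.

Take $V$ from Assumption~\ref{assump}(ii), and write $V=O\cap D^\bullet$ with $O\subseteq W$ open. Passing to the component that contains $V$, we may take $O$ connected. Since $O$ meets $\partial D^\bullet$, it meets $W\setminus D^\bullet\subseteq X$, so $X\cup O$ is connected. Two connected open sets that cover $\R^d$ have connected intersection, by the Mayer--Vietoris sequence \cite[section~2.2]{Hatcher}. Thus $(X\cup O)\cap\Omega$ is connected, and so is
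\begin{equation*}
  U=(X\cup O)\cap\overline{\Omega},
\end{equation*}
in which it is dense. By construction $\Gamma\subset U$, $U\cap C=\emptyset$, and $U\cap D^\bullet=V$. In particular, $A_D=A_0$ in $U\setminus V$.

For types (b) and (d) a ball $B\subset V$ is given. For types (a) and (c) the set $V$ also contains a ball $B$, because $D_\infty$ and $D_0$ are closures of open sets. Shrink $B$ so that $B\Subset U\cap\Omega$. As $A_0$ is bounded, for small $\delta$ types (a) and (b) give $(+)$, while types (c) and (d) give $(-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D\subseteq C$, then $A_C^\emptyset\leq A_D\leq A_\emptyset^C$, and Lemma~\ref{lemma:mono} gives \eqref{eq:test}.

Now let Assumption~\ref{assump} hold and let $D\not\subseteq C$. Take $U$, $B$, and $\delta$ from Lemma~\ref{lemma:reach}, and note that $A_C^\emptyset=A_\emptyset^C=A_0$ in $U$. In case $(+)$, Proposition~\ref{prop:strict} with $(A_1,A_2)=(A_D,A_\emptyset^C)$ and $(\lambda,\mu)=(1+\delta,1)$ gives $\Lambda(A_D)\not\geq\Lambda_\emptyset^C$. In case $(-)$, the same proposition with $(A_1,A_2)=(A_C^\emptyset,A_D)$ and $(\lambda,\mu)=(1,1-\delta)$ gives $\Lambda_C^\emptyset\not\geq\Lambda(A_D)$. In both cases \eqref{eq:test} fails.
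\end{proof}

\section{Finite and linearized test-operators} \label{sec:finite}

In this supplementary section, $A_D\in\Hsa(\Omega)$ satisfies $\alpha I\leq A_D\leq\beta I$ with $0<\alpha\leq\beta$. Let $A_C^-$ and $A_C^+$ equal $A_0$ outside $C$, and equal $\alpha I$ and $\beta I$ in $C$, respectively. For Hermitian $H\in L^\infty(\Omega)^{d\times d}$, the derivative $\DLambda(H)$ of $\Lambda$ at $A_0$ is the self-adjoint operator with
\begin{equation*}
  \inner{f,\DLambda(H)f}=-\int_\Omega H\nabla u_f^{A_0}\cdot\overline{\nabla u_f^{A_0}}\,\di x .
\end{equation*}
With $\chi_C$ the characteristic function of $C$, put $H_C^+=(\beta I-A_0)\chi_C$ and $H_C^-=(A_0-\frac{\beta^2}{\alpha}I)\chi_C$.

\begin{corollary} \label{coro}
Let Assumption~\ref{assump} hold, and let $C\subset\Omega$ be compact with connected complement. Then $D\subseteq C$ is equivalent to
\begin{equation} \label{eq:finite}
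  \Lambda(A_C^-)\geq\Lambda(A_D)\geq\Lambda(A_C^+).
\end{equation}
If also $\alpha I\leq A_0\leq\beta I$, then $D\subseteq C$ is equivalent to
\begin{equation} \label{eq:linear}
  \DLambda(H_C^-)\geq\Lambda(A_D)-\Lambda(A_0)\geq\DLambda(H_C^+).
\end{equation}
\end{corollary}
\begin{proof}
For \eqref{eq:finite}, repeat the proof of Theorem~\ref{thm:main} with $A_C^-$ and $A_C^+$ in place of $A_C^\emptyset$ and $A_\emptyset^C$.

For \eqref{eq:linear} we use the classical bounds (cf.~\cite{KSS1997,Ikehata1998})
\begin{equation} \label{eq:classical}
  \DLambda(A-A_0)\leq\Lambda(A)-\Lambda(A_0)\leq\DLambda(A_0-A_0A^{-1}A_0),\qquad A\in\Hsa(\Omega).
\end{equation}
They follow from \eqref{eq:weak} by expanding the squared $L^2$-norms of $A^{1/2}\nabla(u_f^A-u_f^{A_0})$ and of $A^{1/2}\nabla u_f^A-A^{-1/2}A_0\nabla u_f^{A_0}$. Set $H_1=A_D-A_0$ and $H_2=A_0-A_0A_D^{-1}A_0$. If $D\subseteq C$, then $H_1\leq H_C^+$ and $H_C^-\leq H_2$, so \eqref{eq:classical} gives \eqref{eq:linear}.

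Suppose instead that \eqref{eq:linear} holds and $D\not\subseteq C$, and apply Lemma~\ref{lemma:reach}. Let $H=H_2-H_C^+$ in case $(+)$ and $H=H_C^--H_1$ in case $(-)$. Then $\DLambda(H)\geq0$ by \eqref{eq:linear} and \eqref{eq:classical}. Since inversion reverses the order of positive definite matrices, in both cases $H\geq0$ in $U$ and $H\geq\frac{\delta}{1+\delta}A_0$ in $B$. For small $t>0$ we have $A_0+tH\in\Hsa(\Omega)$, and \eqref{eq:classical} gives $\Lambda(A_0+tH)\geq\Lambda(A_0)$. This contradicts Proposition~\ref{prop:strict}.
\end{proof}

\begin{remark}
The regularity of $\partial D^\bullet$ was used only to ensure that $O$ meets $X$ in Lemma~\ref{lemma:reach}. This is automatic if $x\in V$. Hence Theorem~\ref{thm:main} and Corollary~\ref{coro} need no regularity of $\partial D^\bullet$ when the sets $V$ in Assumption~\ref{assump}(ii) can be chosen to contain $x$.
\end{remark}

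In \cite[theorems~3.6 and~3.7]{GJZ2025}, the equivalences of Corollary~\ref{coro} are stated with neither the regularity nor the requirement $x\in V$. The following example shows that some condition of this kind is needed. It relies on the well-known invariance of ND maps under changes of variables.

\begin{example}
Let $\Omega\subset\R^2$ be the disk $r<3$, in polar coordinates with $\theta\in[0,2\pi)$. Let $J_1,J_2,\dots$ be disjoint compact intervals of positive length in $(1,2)$ that increase towards $2$. Let $J$ be their union, $M$ the union of their middle thirds, and $\omega(r)$ the measure of $M\cap(r,\infty)$. Then $0<\omega(r)<1$ for $r<2$, and
\begin{equation*}
  \Phi(r,\theta)=(r,\theta+\omega(r))
\end{equation*}
is bi-Lipschitz, preserves area, and is the identity for $r\geq2$. A change of variables in \eqref{eq:weak} shows that $A\in\Hsa(\Omega)$ and $\Phi_*A=(\textup{D}\Phi\,A\,\textup{D}\Phi^{\textup{T}})\circ\Phi^{-1}$ have the same ND map.

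Let $A_0=e^{-\theta}I$ for $r\in J$ and $A_0=I$ otherwise. Like every real-valued element of $\Hsa(\Omega)$ in the plane, it satisfies the UCP \cite{Alessandrini2012}. For almost every $r\notin M$ the matrix $\textup{D}\Phi$ is a rotation. Hence $\Phi_*A_0=A_0$ for $r\notin J$, and $\Phi_*A_0=e^{\omega}A_0$ for $r\in J\setminus M$ and $\theta>1$. For $r\in M$ and $\theta>1$ we have $\det\Phi_*A_0=e^{2\omega}\det A_0\neq\det A_0$. Define
\begin{equation*}
  A_D=\begin{dcases}
    \Phi_*A_0 & \text{for } r\in J,\ \theta\in[2,5]\\
    2A_0 & \text{for } r\in J,\ \theta\in[1,2)\cup(5,6]\\
    A_0 & \text{elsewhere.}
  \end{dcases}
\end{equation*}
Then $D=D^\bullet$ is the closure of the union of the sectors $S_n=\{r\in J_n,\ 1\leq\theta\leq6\}$. Each $S_n$ is relatively open in $D$, and $A_D-A_0$ is uniformly positive definite in $S_n$ near $\partial S_n$. The union of the curves $\partial S_n$ is dense in $\partial D$. Thus all of Assumption~\ref{assump} holds, apart from the Lipschitz regularity.

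The set $C=\{1\leq r\leq2,\ \theta\notin(3,4)\}$ belongs to $\widehat{\mathcal{A}}$ and does not contain $D$. However, $A_D=\Phi_*A_0$ in $\Phi(\Omega\setminus C)$. So $\widetilde{A}=(\Phi^{-1})_*A_D$ equals $A_0$ outside $C$, and $\Lambda(\widetilde{A})=\Lambda(A_D)$. The easy implications above do not use Assumption~\ref{assump}, and we apply them to $\widetilde{A}$. It follows that \eqref{eq:test} holds, and that \eqref{eq:finite} and \eqref{eq:linear} hold whenever $\alpha$ and $\beta$ are common bounds for $A_0$, $A_D$, and $\widetilde{A}$.
\end{example}

\end{document}
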